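\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathfrak{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\loc}{\mathtt{loc}}
\newcommand{\als}{\mathtt{als}}
\newcommand{\emp}{\mathit{emp}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\codom}{\mathit{codom}}
\newcommand{\rt}{\mathit{root}}
\newcommand{\roots}{\mathit{roots}}
\newcommand{\card}{\mathit{card}}
\newcommand{\fr}{\mathit{fr}}
\newcommand{\lhs}{\mathit{lhs}}
\newcommand{\id}{\mathit{id}}
\newcommand{\sw}{\curlywedge}
\newcommand{\deq}{\not\approx}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\title{A Short Proof of Tractability for Entailment Problems\\
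in Separation Logic with $\loc$-Deterministic Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Echenim and Peltier proved that entailment between symbolic heaps of Separation Logic is decidable in polynomial time when the predicates are defined by $\loc$-deterministic \texttt{P}-rules of bounded arity and bounded record size. We give a short, self-contained proof of this theorem. Their cyclic sequent calculus is replaced by a graph whose vertices are pairs of atoms. The part of the left-hand side that belongs to each pair is found by reachability, and aliasing is handled by a recursion whose depth is at most the arity. The bound on the size of records turns out to be unnecessary.
\end{abstract}

\paragraph{ACM Computing Classification System:} Theory of computation: Separation logic; Automated reasoning.

\section{Introduction}

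Separation Logic (SL) \cite{IO01,Rey02} is an assertion language for programs that operate on dynamically allocated memory. The atom $x\mapsto(t_1,\dots,t_k)$ describes a single cell, with address $x$ and contents $(t_1,\dots,t_k)$. The formula $\phi*\psi$ describes a memory that can be cut into one part satisfying $\phi$ and one satisfying $\psi$. Structures of unbounded size are specified by predicates, which the user defines by inductive rules. For example, the rules
\begin{equation}\label{eq:als}
\als(x,y)\Leftarrow x\mapsto(y)
\qquad\qquad
\als(x,y)\Leftarrow x\mapsto(z)*\als(z,y)\sw z\deq y
\end{equation}
describe a list that starts at $x$ and stops at the first pointer to $y$ (the symbol $\sw$ is a conjunction). To verify a program against such specifications, one must decide entailments between formulas.

This problem is undecidable for arbitrary rules \cite{AGHKO14}. Iosif, Rogalewicz and \v{S}im\'a\v{c}ek \cite{IRS13} identified a large decidable class, which was later shown to be \textsc{2-ExpTime}-complete \cite{EIP20,MPZ23}. Smaller classes have been handled with tree automata \cite{IRV14,ELSV17}. Polynomial-time algorithms are known for linked lists \cite{CHOPW11} and for certain compositional predicates \cite{CSW17,LL23}.

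Echenim and Peltier \cite{EP25} obtained a polynomial bound for a class that allows mutually recursive, non-compositional predicates, namely those defined by \emph{$\loc$-deterministic \texttt{P}-rules} whose arity and record size are bounded. Theirs is the only proof of this result that we know of. It rests on a cyclic calculus with eight inference rules, together with axioms, anti-axioms and a strategy. The sequents that can arise during proof search are then counted by means of an invariant with nine clauses.

In the present paper we prove the same theorem (Theorem~\ref{th:main}) by a direct argument that uses no result of \cite{EP25}. Three ideas account for the simplification.
\begin{enumerate}
\item \emph{The states of the algorithm are pairs of atoms.} We unfold one atom from each side in parallel, without recording what remains of the left-hand side. There are evidently only polynomially many such pairs. The missing information is recovered afterwards by graph reachability.
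\item \emph{Aliasing is a recursive call.} When a disequation needed on the right may fail, we identify its two sides and start again on the resulting entailment. Each call removes a variable from an atom of bounded arity. No substitutions or disequations accumulate in the states.
\item \emph{Soundness and completeness are proved for different classes of models.} Soundness is proved for a large class, which is closed under taking parts. Completeness uses only a small class, whose members are easy to glue together. The two proofs then imply that the two classes define the same entailments.
\end{enumerate}
The argument needs no bound on the size of records. It also dispenses with the assumption, made in \cite{EP25}, that every non-root location parameter can be stored in the heap.

Several ingredients come from earlier work. The graph of pairs adapts the product construction that decides inclusion for deterministic top-down tree automata \cite{TATA}. Case analysis on the equality of two locations goes back to \cite{BCO05}. It is also a rule of \cite{EP25}, where it is observed that the arity bounds the number of identifications along a branch. The basic facts of Section~\ref{sec:basic} have counterparts in \cite{EP25}, including the fact that deterministic predicates are precise in the sense of \cite{COY07}. So does Lemma~\ref{lem:split}, and we borrow from that paper the idea of reading a decomposition off a single model and then appealing to precision. Restricting attention to models with little aliasing is in the spirit of the normal structures of \cite{EIP21}, although our definition is different.

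Section~\ref{sec:def} recalls the logic. Section~\ref{sec:proc} describes the decision procedure, and Section~\ref{sec:prop} proves that it is sound, complete and polynomial. Section~\ref{sec:conc} contains some closing remarks.

\section{Definitions}\label{sec:def}

\subsection{Syntax}

We work in the setting of \cite{EP25}. A \emph{term} is a variable or a constant, and every term has a sort. Each sort has a countably infinite set of variables. A distinguished sort $\loc$ has no constants, and we call its variables \emph{locations}. A \emph{substitution} $\sigma$ is a sort-preserving map from variables to terms. We write $\dom(\sigma)$ for the set of variables that it moves and $\codom(\sigma)$ for the set of their images. Substitutions are written on the right, so $\sigma\tau$ means $\sigma$ followed by $\tau$.

An \emph{atom} is either a \emph{cell} $x\mapsto\vec t$ or a well-sorted \emph{predicate atom} $p(x,\vec t)$, where $x$ is a location and $\vec t$ is a tuple of terms. The location $x$ is the \emph{root} of the atom. A \emph{spatial formula} $\phi=\alpha_1*\dots*\alpha_m$ is a finite multiset of atoms, written $\emp$ if $m=0$, and $\roots(\phi)$ is the set of the roots of its atoms. A \emph{pure formula} is a conjunction of equations $s\approx t$ and disequations $s\deq t$ between terms of the same sort, read up to symmetry. The empty conjunction is $\top$. A \emph{symbolic heap} $\phi\sw\xi$ is the conjunction of a spatial formula and a pure formula. The connectives $*$ and $\wedge$ bind more tightly than $\sw$.

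\begin{definition}\label{def:rule}
A \emph{\texttt{P}-rule} is an expression
\[
p(x_1,\dots,x_n)\Leftarrow x_1\mapsto\vec t*\phi\sw\xi,
\]
where $\vec x=(x_1,\dots,x_n)$ consists of distinct variables and $\phi$ consists of predicate atoms. The variables of the rule that are not in $\vec x$ are called \emph{existential}. It is required that:
\begin{enumerate}
\item every existential variable occurs in $\vec t$;
\item the atoms of $\phi$ have distinct roots, and these roots are exactly the existential locations;
\item $\xi$ is a conjunction of disequations $u\deq v$ between terms of $\vec x$ and $\vec t$, with $v$ not in $\vec x$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:det}
A finite set of \texttt{P}-rules is \emph{$\loc$-deterministic} if it satisfies two conditions. First, all its disequations are between locations. Second, whenever $p(\vec x_i)\Leftarrow c_i*\phi_i\sw\xi_i$ ($i=1,2$) are two distinct rules for the same predicate, renamed apart, with cells $c_1$ and $c_2$, no assignment of values to the variables makes $\vec x_1$ equal to $\vec x_2$, makes $c_1$ equal to $c_2$, and satisfies $\xi_1\wedge\xi_2$.
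\end{definition}

The rules \eqref{eq:als} are an example. From now on, $\R$ is a $\loc$-deterministic set of \texttt{P}-rules whose predicates have arity at most $\kappa$, and $|\R|$ is its size.

\subsection{Semantics}

In \cite{EP25}, each sort is interpreted by a countably infinite set of values, and distinct constants denote distinct values. Discard the constants that do not occur in the input. The values of each sort are then in bijection with the terms of that sort, in such a way that each constant corresponds to its own value. We therefore use \emph{the terms themselves as values}. This is only a change of notation, and it turns stores into substitutions.

A \emph{heap} $h$ is thus a finite set of cells with distinct roots, and $\dom(h)$ is the set of these roots. We write $h\uplus h'$ for the union of two heaps with disjoint domains. A location $x$ \emph{points to} a location $y$ in $h$ if $h$ contains a cell $x\mapsto\vec t$ with $y$ in $\vec t$. A pure formula is \emph{true} if the two sides of each equation are the same term and the two sides of each disequation are different terms.

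An \emph{unfolding} of an atom $\alpha$ is an expression $\alpha\Leftarrow c*\phi\sw\xi$, where $c$ is a cell, obtained by applying a substitution to a rule of $\R$. For uniformity, a cell $c$ has the single unfolding $c\Leftarrow c*\emp\sw\top$. An unfolding is \emph{true} if its pure part is true.

\begin{definition}
The relation $\models$ is the least one such that:
\begin{itemize}
\item $h_1\uplus\dots\uplus h_m\models\alpha_1*\dots*\alpha_m\sw\xi$ if $\xi$ is true and $h_i\models\alpha_i$ for all $i$;
\item $\{c\}\uplus h\models\alpha$ if $\alpha\Leftarrow c*\phi\sw\xi$ is an unfolding and $h\models\phi\sw\xi$.
\end{itemize}
A \emph{model} of a symbolic heap $\lambda$ is a substitution and a heap $(\sigma,h)$ such that $h\models\lambda\sigma$.
\end{definition}

We identify $\phi$ with $\phi\sw\top$. Note that $\models$ is invariant under permutations of the locations.

\begin{definition}
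A \emph{sequent} $\lambda\vdash^V_\R\gamma$ is given by symbolic heaps $\lambda,\gamma$ and a finite multiset $V$ of locations. It is \emph{valid} if $h\models\gamma\sigma$ for every model $(\sigma,h)$ of $\lambda$ such that $V\sigma$ has no repeated element and is disjoint from $\dom(h)$.
\end{definition}

\section{Decision Procedure}\label{sec:proc}

\subsection{Basic Properties of the Rules}\label{sec:basic}

\begin{proposition}\label{prop:unf}
Let $\alpha\Leftarrow c*\phi\sw\xi$ be an unfolding.
\begin{enumerate}
\item[\textup{(U1)}] The atoms $c$ and $\alpha$ have the same root, and every root of $\phi$ occurs in the tuple of $c$. Every location of $c*\phi\sw\xi$ occurs in $\alpha$ or is a root of $\phi$.
\item[\textup{(U2)}] Every disequation of $\xi$ has the form $z\deq u$ with $z\in\roots(\phi)$.
\item[\textup{(U3)}] For a given $\alpha$ and a given $c$ there is at most one true unfolding. One can find it, or establish that there is none, in polynomial time.
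\end{enumerate}
\end{proposition}
\begin{proof}
(U1) and (U2) are immediate from Definitions~\ref{def:rule} and~\ref{def:det}. For (U3), two different rules cannot both yield such an unfolding, by Definition~\ref{def:det}. For a given rule, every variable occurs in the head or in the cell, so the substitution is determined by matching these against $\alpha$ and $c$.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $\psi$ be a spatial formula and let $h\models\psi$.
\begin{enumerate}
\item The atoms of $\psi$ have distinct roots, which belong to $\dom(h)$. Every location occurring in $h$ belongs to $\dom(h)$ or occurs in $\psi$. Every element of $\dom(h)$ can be reached from a root of $\psi$ by following pointers in $h$.
\item If $\dom(\sigma)$ and $\codom(\sigma)$ are disjoint from $\dom(h)$, then $h\sigma\models\psi\sigma$.
\item \textup{(Precision.)} If $h'\models\psi$ and $h\cup h'$ is a heap, then $h'=h$.
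\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\card(h)$. The case $\psi=\emp$ is trivial. Otherwise $\psi=\beta*\psi_0$, and there is a true unfolding $\beta\Leftarrow c*\psi'\sw\zeta$ with $h=\{c\}\uplus h_0$ and $h_0\models\psi'*\psi_0$.

Item 1 follows from (U1) and the induction hypothesis for $h_0$. For item 2, every disequation of $\zeta$ has one side $z$ in $\dom(h)$, by (U2) and item 1. The substitution $\sigma$ fixes $z$ and sends no other variable to $z$. So $\zeta\sigma$ is true, and the induction hypothesis concludes. For item 3, the heap $h'$ has a cell with root $\rt(\beta)$, which must be $c$. By (U3) the same unfolding is used for $h'$, so $h'\setminus\{c\}\models\psi'*\psi_0$ and the induction hypothesis applies.
\end{proof}

We next remove useless rules. First delete the rules that contain a disequation $z\deq z$. Then define the \emph{rank} of a predicate as the least $r\geq1$ such that the body of one of its rules contains only predicates of rank less than $r$. Such a rule is called \emph{decreasing}. Ranks are computed in polynomial time by the obvious iteration. A predicate is \emph{productive} if it has a rank. No heap satisfies an atom with an unproductive predicate, so we also delete the rules in which such a predicate occurs. These deletions do not affect $\models$. A predicate atom has the rank of its predicate, and a cell has rank $0$.

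An unfolding of $\alpha$ is \emph{fresh} if the existential variables of the rule are replaced by distinct variables that do not occur in $\alpha$. Every fresh unfolding is true, because each remaining disequation relates an existential variable to a different variable.

\begin{definition}
Let $\xi$ be a conjunction of disequations. The symbolic heap $\phi\sw\xi$ is \emph{consistent} if $\xi$ is true, the atoms of $\phi$ have distinct roots, and the predicates of $\phi$ are productive.
\end{definition}

\begin{lemma}\label{lem:sat}
Let $\xi$ be a conjunction of disequations. If $\phi\sw\xi$ is not consistent, then it has no model. If it is consistent and $A$ is an infinite set of locations not occurring in it, then there are heaps $g_\alpha\models\alpha$, for $\alpha\in\phi$, with disjoint domains and such that $\dom(g_\alpha)\subseteq\{\rt(\alpha)\}\cup A$.
\end{lemma}
\begin{proof}
A false disequation, a repeated root or an unproductive predicate persists under every substitution, and excludes a model. For the second claim, repeatedly apply fresh unfoldings by decreasing rules, taking an unused element of $A$ for each existential location. The process stops because ranks decrease. Let $g_\alpha$ be the set of cells obtained from $\alpha$.
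\end{proof}

\begin{lemma}\label{lem:red}
The validity problem reduces in polynomial time, without changing $\R$, to the case of sequents $\phi\sw\xi\vdash^\emptyset_\R\psi$ where $\xi$ is a conjunction of disequations and $\psi$ is spatial.
\end{lemma}
\begin{proof}
For each occurrence of a location $v$ in $V$, add the cell $v\mapsto()$ to both sides, and then replace $V$ by $\emptyset$. This preserves validity and invalidity, since these cells can be added to a heap $h$ exactly when $V\sigma$ has no repeated element and is disjoint from $\dom(h)$.

Eliminate the equations of the left-hand side by substituting in both sides. An equation between distinct constants makes the left-hand side unsatisfiable and the sequent valid. Together with Lemma~\ref{lem:sat}, this elimination decides the satisfiability of any symbolic heap in polynomial time. So for each equation or disequation $e$ of the right-hand side, we can test whether the left-hand side has a model in which $e$ fails. If it has, the sequent is invalid. If not, $e$ can be deleted.
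\end{proof}

\subsection{Two Restricted Entailment Relations}

Fix an input sequent of the form given by Lemma~\ref{lem:red}. Let $Y$ be the set of the locations that occur in it but are not roots of its left-hand side. A model may identify such a location with any allocated one. Fix also an infinite set $\A$ of \emph{anonymous} locations, none of which occurs in the sequent, such that infinitely many locations lie outside $\A$. The sets $Y$ and $\A$ never change.

\begin{definition}\label{def:goal}
A \emph{goal} is an expression $\phi\sw\xi\Vdash\psi$, where $\phi,\psi$ are spatial and $\xi$ is a conjunction of disequations, that contains no anonymous location and satisfies $\roots(\phi)\cap Y=\emptyset$. It is \emph{consistent} if $\phi\sw\xi$ is. A model $(\sigma,h)$ of $\phi\sw\xi$ is called:
\begin{itemize}
\item an \emph{admissible model} of the goal if every location $u$ of $\psi$ with $u\sigma\in\dom(h)$ belongs to $Y\cup\roots(\phi)$;
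\item a \emph{normal model} of the goal if
\[
\dom(h)\subseteq\roots(\phi)\cup\A,\qquad
\dom(\sigma)\subseteq Y,\qquad
\codom(\sigma)\subseteq\dom(h)\setminus\roots(\psi).
\]
\end{itemize}
The goal \emph{holds} if $h\models\psi\sigma$ for all its admissible models. It \emph{holds weakly} if $h\models\psi\sigma$ for all its normal models.
\end{definition}

Admissibility lets us forget, when we pass to a part of the heap, that some locations are allocated in another part: being outside $Y$, they are automatically assumed not to be allocated here. In a normal model, the only aliasing consists in sending elements of $Y$ to allocated locations other than the roots of $\psi$.

Every normal model is admissible. Indeed, if a location $u\notin Y$ of $\psi$ has $u\sigma\in\dom(h)$, then $u=u\sigma$ is not anonymous, so it is a root of $\phi$. Hence a goal that holds also holds weakly. The input sequent gives the \emph{initial goal}. All models of its left-hand side are admissible, by the choice of $Y$, so it holds if and only if the sequent is valid.

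\subsection{The Product Graph}\label{sec:graph}

Let $G$ be a consistent goal $\phi\sw\xi\Vdash\psi$. Choose a set $W$ containing $2\kappa+|\R|$ variables of each sort that occurs in $\R$, none of which occurs in $G$, $Y$ or $\A$.

A \emph{pair} $P=(\alpha,\beta)$ consists of two atoms with the same root. Each atom $\beta$ of $\psi$ gives an \emph{initial pair} $(\alpha,\beta)$, where $\alpha$ is the atom of $\phi$ with the same root. If there is no such atom, this initial pair is \emph{missing}.

\begin{definition}\label{def:trans}
A pair $P=(\alpha,\beta)$ has one \emph{transition} for each rule defining the predicate of $\alpha$, or a single transition if $\alpha$ is a cell. The transition is built as follows.
\begin{enumerate}
\item Fix a fresh unfolding $\alpha\Leftarrow c*\phi'\sw\xi'$ by that rule, in which the existential variables are replaced by variables of $W$ not occurring in $P$. If $\alpha$ is a cell, take its only unfolding.
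\item Take the true unfolding $\beta\Leftarrow c*\psi'\sw\zeta$ with the same cell $c$, and write $\psi'=\beta_1*\dots*\beta_m$.
\item For each $i$, let $\alpha_i$ be the atom of $\phi'*\phi$ with the same root as $\beta_i$.
\end{enumerate}
The transition is \emph{blocked} if the unfolding of $\beta$ or one of the atoms $\alpha_i$ does not exist. Otherwise the pairs $P_i=(\alpha_i,\beta_i)$ are its \emph{successors}. The \emph{product graph} of $G$ consists of the pairs reachable from the initial pairs, with an edge from each pair to each successor of each of its transitions.
\end{definition}

We keep the notation of this definition whenever a transition is considered. Each atom in a pair of the graph is an atom of $G$ or has at most $\kappa$ arguments, so $W$ is large enough. The roots of $\phi'$ are distinct elements of $W$. Therefore the atoms of $\phi'*\phi$ have distinct roots, none of which is in $Y$. In particular each $\alpha_i$ is unique.

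\begin{definition}
For a pair $P=(\alpha,\beta)$ of the graph, $\fr(P)$ is the set of the atoms of $\phi$ that are the first component of some pair reachable from $P$ by a nonempty path. We put $\lhs(P)=\alpha*\fr(P)$. With $P$ and with each of its transitions $T$ we associate the goals
\[
G_P:\quad \lhs(P)\sw\xi\Vdash\beta,
\qquad\qquad
G_T:\quad c*\phi'*\fr(P)\sw\xi\wedge\xi'\Vdash\beta .
\]
\end{definition}

\subsection{The Algorithm}

On a goal $G$ of the form $\phi\sw\xi\Vdash\psi$, the procedure runs as follows.
\begin{description}
\item[Step 1.] If $G$ is not consistent, accept.
\item[Step 2.] Build the product graph. Reject if an initial pair is missing or a transition is blocked.
\item[Step 3.] Reject unless the following equalities of multisets are satisfied:
\begin{align}
\phi&=\lhs(P_1)*\dots*\lhs(P_m)&&\text{for the initial pairs $P_1,\dots,P_m$,}\label{eq:top}\\
\phi'*\fr(P)&=\lhs(P_1)*\dots*\lhs(P_m)&&\text{for every transition of every pair $P$.}\label{eq:step}
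\end{align}
\item[Step 4.] For every transition $T$ and every disequation $z\deq y$ of $\zeta$ with $y\in Y$, call the procedure on the goal $G_T\{y\leftarrow z\}$. Accept if all these calls accept, and reject otherwise.
\end{description}
In Step 4, the roots of $\psi'$ are roots of $\phi'*\fr(P)$ by \eqref{eq:step}, so $y$ is not one of them. By (U1) and (U2), it follows that
\begin{equation}\label{eq:call}
y\text{ occurs in }\beta,\qquad z\in\roots(\phi'*\fr(P)),\qquad z\notin Y.
\end{equation}

\begin{example}
With the rules \eqref{eq:als}, consider $\als(a,b)*\als(b,y)\Vdash\als(a,y)$, for which $Y=\{y\}$. The graph consists of pairs of two kinds,
\[
P_u=(\als(u,b),\als(u,y))\qquad\text{and}\qquad Q_u=(\als(u,y),\als(u,y)).
\]
The initial pair is $P_a$. The two transitions of $P_u$ lead to $Q_b$ and to some $P_w$ with $w\in W$. One transition of $Q_u$ has no successor, and the other leads to some $Q_w$ with $w\in W$. So $\fr(P_u)=\als(b,y)$ and $\fr(Q_u)=\emp$, and Step 3 succeeds.

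The transition from $P_a$ to $Q_b$ uses the disequation $b\deq y$. It causes a call on
\[
a\mapsto(b)*\als(b,b)\Vdash\als(a,b).
\]
The only pair of this new goal has no successor, so \eqref{eq:top} fails and the entailment is rejected. If $y\mapsto()$ is added to both sides of the input, then $Y$ is empty, there is no recursive call, and the entailment is accepted.
\end{example}

\section{Properties of the Decision Procedure}\label{sec:prop}

\subsection{Soundness}

\begin{theorem}\label{th:sound}
Every goal accepted by the procedure holds.
\end{theorem}
\begin{proof}
Let $G$ be an accepted goal $\phi\sw\xi\Vdash\psi$. If it is not consistent, it has no model. Otherwise, by induction on the accepting computation, we may assume that all the goals of Step 4 hold.

We begin with an observation. Let $P_i=(\alpha_i,\beta_i)$ be pairs of the graph, and let $(\sigma,h)$ be an admissible model of
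\[
\lhs(P_1)*\dots*\lhs(P_m)\sw\xi\Vdash\beta_1*\dots*\beta_m .
\]
Then $h=h_1\uplus\dots\uplus h_m$ with $h_i\models\lhs(P_i)\sigma$. Each $(\sigma,h_i)$ is an admissible model of $G_{P_i}$, because for $j\neq i$ the roots of $\lhs(P_j)$ are sent into $\dom(h_j)$, hence outside $\dom(h_i)$.

By this observation and \eqref{eq:top}, it suffices to prove that $h\models\beta\sigma$ for every pair $P=(\alpha,\beta)$ of the graph and every admissible model $(\sigma,h)$ of $G_P$. We use induction on $\card(h)$.

The atom $\alpha\sigma$ is satisfied in a part of $h$ through some unfolding. Let $T$ be the transition of $P$ for the corresponding rule, or the only transition if $\alpha$ is a cell. The variables that $T$ substitutes for the existential variables do not occur in $G_P$. After redefining $\sigma$ on them, $(\sigma,h)$ is therefore an admissible model of $G_T$. By \eqref{eq:step}, the roots of $\psi'$ are roots of $\phi'*\fr(P)$. We distinguish two cases.
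\begin{itemize}
\item \emph{$\zeta\sigma$ is true.} Write $h=\{c\sigma\}\uplus h'$. Every location of $\psi'$ is a root of $\psi'$ or occurs in $\beta$, and the root of $c\sigma$ is not in $\dom(h')$. So $(\sigma,h')$ is an admissible model of $\phi'*\fr(P)\sw\xi\Vdash\psi'$. By \eqref{eq:step}, the observation and the induction hypothesis, $h'\models\psi'\sigma$. Hence $h\models\beta\sigma$.

\item \emph{$\zeta\sigma$ is not true.} By (U2), $\zeta$ contains a disequation $z\deq u$ with $z\in\roots(\psi')$ and $u\sigma=z\sigma$. We have $u\neq z$ because $\zeta$ is true. By Lemma~\ref{lem:basic}(1), $\sigma$ maps the roots of the left-hand side of $G_T$ injectively into $\dom(h)$. Since $z$ is one of these roots, $u$ is not, and $u\sigma\in\dom(h)$. In particular $u\notin\roots(\psi')$, so $u$ occurs in $\beta$ by (U1). Admissibility then gives $u\in Y$. Thus $G_T\{u\leftarrow z\}$ is one of the goals of Step 4, and it holds. As $\{u\leftarrow z\}\sigma=\sigma$ and $z$ is a root of its left-hand side, $(\sigma,h)$ is an admissible model of this goal. Hence $h\models\beta\sigma$.\qedhere
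\end{itemize}
\end{proof}

\subsection{Completeness}

We first show that a goal that holds weakly can be split along the atoms of its right-hand side.

\begin{lemma}\label{lem:split}
Suppose that the goal $\phi\sw\xi\Vdash\beta_1*\dots*\beta_m$ is consistent and holds weakly. Then $\phi=\phi_1*\dots*\phi_m$, where for each $i$ we have $\rt(\beta_i)\in\roots(\phi_i)$ and the goal $\phi_i\sw\xi\Vdash\beta_i$ holds weakly.
\end{lemma}
\begin{proof}
Take the heaps $g_\alpha$ of Lemma~\ref{lem:sat} with $A=\A$, and let $g$ be their union. Then $(\id,g)$ is a normal model, so $g=g_1\uplus\dots\uplus g_m$ with $g_i\models\beta_i$. Let $\phi_i$ consist of the atoms of $\phi$ whose root is in $\dom(g_i)$, so that $\phi=\phi_1*\dots*\phi_m$.

By Lemma~\ref{lem:basic}(1), an anonymous location that occurs in $g_i$ belongs to $\dom(g_i)$. By the same lemma, every element of $\dom(g_\alpha)$ is reached from $\rt(\alpha)$ by a path in $g_\alpha$ whose other vertices are anonymous. Following these paths, we get $g_\alpha\subseteq g_i$ for all $\alpha\in\phi_i$. Consequently $g_i$ is the union of these heaps $g_\alpha$. The root of $\beta_i$ is in $\dom(g_i)$ and is not anonymous, so it is a root of $\phi_i$.

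Fix $i$. Let $\bar\phi$, $\bar\psi$ and $\bar g$ be the combinations of the $\phi_j$, the $\beta_j$ and the $g_j$ respectively, for $j\neq i$. Then $\bar g$ satisfies both $\bar\phi$ and $\bar\psi$, and $\dom(\bar g)\subseteq\roots(\bar\phi)\cup\A$. Let $(\sigma,h)$ be a normal model of $\phi_i\sw\xi\Vdash\beta_i$. After permuting the anonymous locations in $\bar g$, we may assume that $\dom(\bar g)$ and $\dom(h)$ are disjoint. The sets $\dom(\sigma)\subseteq Y$ and $\codom(\sigma)\subseteq\dom(h)$ then avoid $\dom(\bar g)$. By Lemma~\ref{lem:basic}(2), the heap $\bar g\sigma$ satisfies both $\bar\phi\sigma$ and $\bar\psi\sigma$.

Now $(\sigma,h\uplus\bar g\sigma)$ is a normal model of the original goal. Indeed, $\codom(\sigma)$ avoids $\rt(\beta_i)$ by assumption, and it avoids $\roots(\bar\psi)\subseteq\dom(\bar g)$. Hence $h\uplus\bar g\sigma\models\beta_i\sigma*\bar\psi\sigma$. By precision, the part that satisfies $\bar\psi\sigma$ is $\bar g\sigma$. Therefore $h\models\beta_i\sigma$.
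\end{proof}

For the next two lemmas, fix a consistent goal $\phi\sw\xi\Vdash\psi$ and its product graph. A subset $\eta$ of $\phi$ is a \emph{frame} of a pair $(\alpha,\beta)$ if the goal $\alpha*\eta\sw\xi\Vdash\beta$ is consistent and holds weakly. We show that frames propagate along transitions, and then that $\fr(P)$ is the only possible frame of $P$.

\begin{lemma}\label{lem:step}
Let $\eta$ be a frame of $P=(\alpha,\beta)$ and let $T$ be a transition of $P$.
\begin{enumerate}
\item The goal $H$ defined as $c*\phi'*\eta\sw\xi\wedge\xi'\Vdash\beta$ holds weakly.
\item $T$ is not blocked, and its successors $(\alpha_i,\beta_i)$ have frames $\eta_i\subseteq\eta$ such that
\[
\phi'*\eta=(\alpha_1*\eta_1)*\dots*(\alpha_m*\eta_m).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $(\sigma,h)$ be a normal model of $H$. Then $h\models(\alpha*\eta\sw\xi)\sigma$. The roots of $\phi'$ occur neither in $Y$ nor in the goal $\alpha*\eta\sw\xi\Vdash\beta$. Let $\pi$ be a permutation that exchanges them with anonymous locations not occurring in $h$. Let $\sigma'$ be equal to $\sigma\pi$ on $Y$ and to the identity elsewhere. Then $\sigma'$ agrees with $\sigma\pi$ on all the variables of that goal, and $(\sigma',h\pi)$ is a normal model of it. So $h\pi\models\beta\sigma\pi$, that is, $h\models\beta\sigma$.

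2. The goal $H$ is consistent, because the unfolding of $\alpha$ is fresh and the roots of $\phi'$ are in $W$. By Lemma~\ref{lem:sat} it has a normal model $(\id,\{c\}\uplus g)$ with $\dom(g)\subseteq\roots(\phi'*\eta)\cup\A$. By item 1, $\{c\}\uplus g\models\beta$. So the true unfolding $\beta\Leftarrow c*\psi'\sw\zeta$ exists, and $g\models\psi'$. We claim that
\begin{equation}\label{eq:roots}
\roots(\phi')\subseteq\roots(\psi')\subseteq\roots(\phi'*\eta).
\end{equation}
A root of $\phi'$ occurs in $c$ but not in $\beta$, so it is a root of $\psi'$ by (U1). A root of $\psi'$ belongs to $\dom(g)$, and it is not anonymous since it occurs in $c$. This proves the claim.

We now show that the goal $\phi'*\eta\sw\xi\Vdash\psi'$ holds weakly. Let $(\sigma,h)$ be one of its normal models. The roots of $\psi'$ are outside $\codom(\sigma)$ by normality. They are also outside $\dom(\sigma)\subseteq Y$, by \eqref{eq:roots}. By (U2) and \eqref{eq:roots}, every disequation of the true formula $\xi'\wedge\zeta$ has such a root as one of its sides. Hence $(\xi'\wedge\zeta)\sigma$ is true. The root of $c$ is neither in $Y$ nor in $\dom(h)$, so $(\sigma,\{c\sigma\}\uplus h)$ is a normal model of $H$. By item 1, $\{c\sigma\}\uplus h\models\beta\sigma$. By (U3), the unfolding used for this is $\beta\sigma\Leftarrow c\sigma*\psi'\sigma\sw\zeta\sigma$. Thus $h\models\psi'\sigma$, as required.

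Lemma~\ref{lem:split} now gives $\phi'*\eta=(\alpha_1*\eta_1)*\dots*(\alpha_m*\eta_m)$, where $\alpha_i$ has the same root as $\beta_i$ and $\alpha_i*\eta_i\sw\xi\Vdash\beta_i$ holds weakly. These goals are consistent because $H$ is. Since $\alpha_i$ belongs to $\phi'*\phi$, it is the atom required by Definition~\ref{def:trans}, so $T$ is not blocked. By \eqref{eq:roots}, every atom of $\phi'$ is one of the $\alpha_i$. Hence $\eta_i\subseteq\eta$.
\end{proof}

\begin{lemma}\label{lem:frame}
If $\eta$ is a frame of $P=(\alpha,\beta)$, then $\eta=\fr(P)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:step}, every successor $(\alpha_i,\beta_i)$ of $P$ has a frame contained in $\eta$. Moreover, if $\alpha_i\in\phi$ then $\alpha_i\in\eta$, because $\phi'$ and $\phi$ have no atom in common. Repeating this along paths gives $\fr(P)\subseteq\eta$.

We prove the converse by lexicographic induction on $\card(\eta)$ and the rank of $\alpha$. Apply Lemma~\ref{lem:step} to the transition given by a decreasing rule, or to the only transition if $\alpha$ is a cell. For each $i$ we have $\eta_i\subseteq\eta$. Either $\alpha_i\in\eta$, and then this inclusion is strict, or $\alpha_i\in\phi'$, and then $\alpha_i$ has a smaller rank than $\alpha$. In both cases the induction hypothesis gives $\eta_i\subseteq\fr(P_i)\subseteq\fr(P)$. Every atom of $\eta$ is some $\alpha_i$ or belongs to some $\eta_i$, so it belongs to $\fr(P)$.
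\end{proof}

\begin{theorem}\label{th:comp}
The procedure never rejects a goal that holds weakly.
\end{theorem}
\begin{proof}
Let $G$ hold weakly. We may assume that it is consistent. It suffices to show that $G$ passes Steps 2 and 3, and that the goals of Step 4 hold weakly.

By Lemma~\ref{lem:split}, no initial pair is missing, and the initial pairs $(\alpha_i,\beta_i)$ have frames $\eta_i$ such that $\phi=(\alpha_1*\eta_1)*\dots*(\alpha_m*\eta_m)$. By Lemma~\ref{lem:step}, every pair of the graph has a frame and no transition is blocked. By Lemma~\ref{lem:frame}, the frame of each pair $P$ is $\fr(P)$. The decompositions just obtained are therefore exactly \eqref{eq:top} and \eqref{eq:step}. In addition, every goal $G_T$ holds weakly, by Lemma~\ref{lem:step}(1).

Finally, let $(\sigma,h)$ be a normal model of a goal $G_T\{y\leftarrow z\}$ of Step 4, and let $\tau=\{y\leftarrow z\}\sigma$. By \eqref{eq:call}, $y\tau=z$, and $z$ is an element of $\dom(h)$ other than the root of $\beta$. So $(\tau,h)$ is a normal model of $G_T$. Hence $h\models\beta\tau$, which shows that $G_T\{y\leftarrow z\}$ holds weakly.
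\end{proof}

\subsection{Termination and Complexity}

\begin{lemma}\label{lem:time}
For fixed $\kappa$, the procedure halts on the initial goal in time polynomial in the size of this goal and of $\R$.
\end{lemma}
\begin{proof}
Consider one call, on a goal $G$, and let $n$ be the total size of $G$, $\R$ and $Y$. The terms occurring in the pairs of the graph come from $G$, from $W$ or from the constants of $\R$, so there are $O(n^2)$ of them. Each atom in a pair is an atom of $G$, or a predicate of $\R$ applied to at most $\kappa$ such terms. Hence there are $n^{O(\kappa)}$ pairs, each with at most $n$ transitions. Apart from its recursive calls, the call thus takes time $n^{O(\kappa)}$. It makes $n^{O(\kappa)}$ recursive calls, on goals of size $O(n)$.

Let $d(G)$ be the number of elements of $Y$ that occur in the right-hand side of $G$. In a transition that is not blocked, no root of $\psi'$ is in $Y$, so by (U1) every element of $Y$ in $\beta_i$ already occurs in $\beta$. Consequently, the second component of any pair contains at most $d(G)$ elements of $Y$. The right-hand side of a goal $G'$ of Step 4 is a predicate atom $\beta\{y\leftarrow z\}$, and \eqref{eq:call} gives $d(G')<\min(d(G),\kappa)$. So there are at most $\kappa$ levels of recursion below the initial call. The total time is polynomial, with an exponent in $O(\kappa^2)$.
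\end{proof}

We can now state and prove the main theorem.

\begin{theorem}\label{th:main}
Let $\kappa$ be fixed. The following problem is in \textsc{PTime}: given a $\loc$-deterministic set $\R$ of \texttt{P}-rules whose predicates have arity at most $\kappa$, and a sequent $\lambda\vdash^V_\R\gamma$, decide whether the sequent is valid.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:red}, it suffices to decide whether the initial goal holds. By Lemma~\ref{lem:time}, the procedure accepts or rejects this goal in polynomial time. If it accepts, then the goal holds by Theorem~\ref{th:sound}. If it rejects, then by Theorem~\ref{th:comp} the goal does not hold weakly, so it does not hold.
\end{proof}

\begin{remark}
The theorem of \cite{EP25} is the special case in which the tuples in the cells of $\R$ also have length at most $\kappa$. That paper further assumes that all predicates are productive, and that every non-root location parameter can be stored in a cell. Neither assumption is made in Theorem~\ref{th:main}. For instance, it covers the rules $p(x,y)\Leftarrow x\mapsto(z)*q(z)\sw z\deq y$ and $q(x)\Leftarrow x\mapsto()$, where $y$ affects the meaning of $p$ although it is never stored.
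\end{remark}

\section{Conclusion}\label{sec:conc}

Entailment for $\loc$-deterministic \texttt{P}-rules of bounded arity can be decided by building a graph of pairs of atoms, checking equalities between sets of reachable atoms, and recursing to a bounded depth. The three hypotheses addressed by the lower bounds of \cite{EP25} each have a distinct role in the proof. Determinism gives (U3), and hence precision. The restriction on disequations gives (U2), which is why equalities between data values never need to be examined. The bound on the arity limits both the number of pairs and the depth of the recursion.

We have not tried to optimize the running time. In particular, we leave open whether the problem can be solved in time $f(\kappa)\cdot n^{O(1)}$ for some function $f$.

\end{document}
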